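# Short proofs of Lusztig's constancy and convolution theorems for character sheaves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lusztig's paper *Character sheaves on disconnected groups, VII* culminates in Theorem 35.23. It says that certain rational functions $b^v_{A,u}$, which relate character sheaves to characters of a Hecke algebra, are constants. It assumes cleanness and quasi-rationality. We give a short proof that uses no structure theory of character sheaves. Cleanness is not needed, and quasi-rationality is needed only to describe the value of the constant. We also give a short proof of the paper's other theorem, the convolution theorem 32.6.

## 1. Earlier work and what is new

For connected groups, the constancy theorem is due to Lusztig [III, 14.9], under a cleanness assumption. Cleanness for connected groups was established case by case. The last cases were settled in [L12], partly by computer. For disconnected groups the theorem is [VII, 35.23], and I know of no other proof. See [L26] for a recent survey of the subject.

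The proof in [VII] uses:

- cleanness, admissibility and strong cuspidality of character sheaves ([VI, 30.6, 31.15]);
- the exact orthogonality relations [V, 24.18];
- the disjointness theorem of [VII, §33];
- a study of Frobenius eigenvalues [VII, 35.11–35.18];
- the analysis of convolution in [VII, §32].

None of these enters our proof of constancy. We keep Lusztig's basic idea, which is to combine the integrality and the orthogonality of the characters of the finite groups $G(\mathbb F_{q^m})$. We apply it differently in two ways.

1. Lusztig excludes poles by isolating a single character sheaf, which requires disjointness. We work at a single *point*. A Hankel determinant then excludes poles for arbitrary mixed sheaves on any variety.
2. We replace exact orthogonality by the asymptotic orthogonality that holds for all pure perverse sheaves. This shows that $b^v_{A,u}$ is a polynomial in $v^{-1}$. By hard Lefschetz it is invariant under $v\mapsto v^{-1}$, so it is constant.

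For the convolution theorem, we replace the stratifications and inductions of [VII, 32.2–32.19] by a projection formula and a short computation in a group algebra. The averaging formalism behind the projection formula is that of Ginzburg [Gi] and Mirković–Vilonen [MV].

No result of [VII] is used. Apart from definitions, the only input from the theory of character sheaves is the local monodromy computation [VI, 28.10], recalled in §2.2. We also use the standard theory of weights [De, BBD], Chebotarev's theorem, and Yokonuma's relations [Yo].

## 2. Definitions and statements

### 2.1. The Hecke algebra

Let $G$ be a possibly disconnected reductive group over an algebraically closed field $k$. Fix a Borel subgroup $B=TU$ of $G^0$, with Weyl group $W$ and simple reflections $I$. Put $\tilde W=N_G(T)/T=W\rtimes G/G^0$. Here a component $D$ is identified with the element of $\tilde W$ that lies in $D$ and normalizes $B$; it has length $0$.

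Fix $n\ge1$ invertible in $k$. Let $\Lambda$ be the group of classes $\lambda$ of rank one Kummer local systems $\mathcal L_\lambda$ on $T$ of order dividing $n$. Define $w\lambda$ by $\mathcal L_{w\lambda}=\mathrm{Ad}(w^{-1})^*\mathcal L_\lambda$. Let $W_\lambda$ be generated by the reflections $s_\alpha$ for which $\check\alpha^*\mathcal L_\lambda$ is trivial. It fixes $\lambda$, and $wW_\lambda w^{-1}=W_{w\lambda}$.

The algebra $\tilde H$ has a $\mathbb Z[v^{\pm1}]$-basis $T_w1_\lambda$ ($w\in\tilde W$, $\lambda\in\Lambda$). The $1_\lambda$ are orthogonal idempotents with sum $1$. We have $T_w1_\lambda=1_{w\lambda}T_w$, and $T_wT_{w'}=T_{ww'}$ when lengths add. For $s\in I$,
$$T_s^2=v^2+(v^2-1)T_s\epsilon_s,\qquad \epsilon_s=\sum_{\lambda:\,s\in W_\lambda}1_\lambda .$$
Let $H_D$ be spanned by the $T_w1_\lambda$ with $w\in WD$, and put $H=H_{G^0}$. For a *word* $\mathbf s=(s_1,\dots,s_r;D)$ with $s_i\in I$, put
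$$w_{\mathbf s}=s_1\cdots s_rD,\qquad C_{\mathbf s,\lambda}=(T_{s_1}+\epsilon_{s_1})\cdots(T_{s_r}+\epsilon_{s_r})\,T_D1_\lambda .$$
In Lusztig's notation, $H=H_n$, $H_D=H_n[D]$ and $C_{\mathbf s,\lambda}=C^{\mathbf s}_{\underline D\lambda}[D]$.

Let $H(w,\lambda)$ be spanned by the $T_z1_\lambda$ with $z\in wW_\lambda$. Then
$$H(x,y\lambda)\,H(y,\lambda)\subset H(xy,\lambda),\qquad H(w,\lambda)=\operatorname{span}\{C_{\mathbf s,\lambda}: w_{\mathbf s}\in wW_\lambda\}.\tag{1}$$
Indeed, $\epsilon_sT_z1_\lambda\neq0$ forces $szW_\lambda=zW_\lambda$. This gives the first statement and shows $C_{\mathbf s,\lambda}\in H(w_{\mathbf s},\lambda)$. For a reduced word, $C_{\mathbf s,\lambda}$ is $T_{w_{\mathbf s}}1_\lambda$ plus shorter terms, which gives the second statement.

### 2.2. The complexes

We recall the definitions of [VI, §28]. Let $P\supset B$ be the parabolic subgroup of $G^0$ of type $J\subset I$. Let $Z_{J,D}$ be the variety of pairs $(Q,gU_Q)$, where $Q$ is $G^0$-conjugate to $P$ and $g\in D$. Thus $Z_{J,D}=G^0\times^P(D/U_P)$, with $P$ acting by conjugation, and $Z_{I,D}=D$.

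We identify $G^0$-equivariant complexes on $Z_{J,D}$ with $P$-equivariant complexes on $D/U_P$, and likewise for functions. For a complex $M$ on $D/U_P$ that is equivariant under conjugation by $B$, let $\mathrm{Av}(M)$ be the direct image under the projective map $G^0\times^B(D/U_P)\to Z_{J,D}$.

Let $w\in WD$ satisfy $w\lambda=\lambda$. Pull back $\mathcal L_\lambda$ under $BwB/U_P\to T$, $u\dot wtu'\mapsto t$, and extend by zero. Call the result $M_{w,\lambda}$, and put $K_{w,\lambda}=\mathrm{Av}(M_{w,\lambda})$.

Now suppose $w_{\mathbf s}\lambda=\lambda$, and let $P_s=B\cup BsB$. The variety
$$X_{\mathbf s}=P_{s_1}\times^B\cdots\times^BP_{s_r}\times^B(B\dot D/U_P)$$
is smooth, and multiplication is a projective map from it to $D/U_P$. For $S\subset[1,r]$, let $X^S$ be the stratum on which, for $i\le r$, the $i$-th coordinate lies in $B$ exactly when $i\in S$.

On $X^S$, write the coordinates as $g_i\in Un_iU$ with $n_i\in N_G(T)$, and write $n_1\cdots n_{r+1}=\dot wt$ with $t\in T$. Pulling back $\mathcal L_\lambda$ by $t$ gives a local system $\mathcal L^S$. Let $\bar{\mathcal L}$ be the unshifted intersection cohomology extension of $\mathcal L^\emptyset$ to $X_{\mathbf s}$. Let $M_{\mathbf s,\lambda}$ be its direct image on $D/U_P$, and put $\bar K_{\mathbf s,\lambda}=\mathrm{Av}(M_{\mathbf s,\lambda})$.

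> **Fact** [VI, 28.10]. Let $S_0=\{j:s_j\in W_{s_{j+1}\cdots s_rD\lambda}\}$. Then $\bar{\mathcal L}$ is a local system on the open set $\bigcup_{S\subset S_0}X^S$ and is zero elsewhere. For $S\subset S_0$, its restriction to $X^S$ is isomorphic to $\mathcal L^S$.

We set $K_{w,\lambda}=0$ if $w\lambda\ne\lambda$, and $\bar K_{\mathbf s,\lambda}=0$ if $w_{\mathbf s}\lambda\neq\lambda$. The (parabolic) character sheaves attached to $\lambda$ are the simple constituents of the perverse cohomology sheaves of the $K_{w,\lambda}$.

Let $k=\bar{\mathbb F}_p$, and let $A$ be a simple perverse sheaf on $Z_{J,D}$. Lusztig's linear form $\zeta^A:H_D\to\mathbb Z[v^{\pm1}]$ is characterized by
$$\zeta^A(C_{\mathbf s,\lambda})=v^{\dim U_P-\dim G}\sum_j(-v)^j\,(A:{}^pH^j\bar K_{\mathbf s,\lambda}).\tag{2}$$
Its existence is reproved in §4. For a mixed complex $K$, we write Lusztig's $\chi^A_v(K)$ as
$$[K:A]_v=\sum_{i,j}(-1)^jv^i\,(A:\mathrm{gr}^W_i\,{}^pH^jK).$$
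The multiplicities are taken over $k$, so they do not change when the finite ground field is enlarged.

### 2.3. The constancy theorem

Take $k=\bar{\mathbb F}_p$, as in [VII, §35], and $J=I$. We may assume that $D$ generates $G/G^0$. At $v=1$, the algebras $H\subset\tilde H$ become, over $\bar{\mathbb Q}$, the group algebras $H^1\subset\tilde H^1$ of the finite groups $\Lambda^\vee\rtimes W\subset\Lambda^\vee\rtimes\tilde W$. Here $\Lambda^\vee$ is the dual group of $\Lambda$.

Let $E_u$ ($u\in\mathcal U$) be the simple $H^1$-modules. Let $\mathcal U^D$ index those that are stable under conjugation by $T_D$, and extend each of these to $\tilde H^1$.

The theorem concerns deformations $E_u(v)$ of the $E_u$. These are $H$-modules, and $\tilde H$-modules when $u\in\mathcal U^D$, which are free of finite rank over $\bar{\mathbb Q}[v^{\pm1}]$ and specialize to $E_u$ at $v=1$. Lusztig defines his coefficients using the deformations of [VII, 34.15]; his algebra $H_n^D$ is a quotient of $\tilde H$. We allow any deformations, so their construction plays no role.

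Put $\chi_u(h)=\operatorname{tr}(h,E_u(v))$. The coefficients $b_{A,u}\in\bar{\mathbb Q}(v)$ are defined by
$$\zeta^A(h)=\sum_{u\in\mathcal U^D}b_{A,u}\,\chi_u(h)\qquad(h\in H_D).\tag{3}$$
The existence and uniqueness of this expansion are reproved in §5.

Write $(w,\lambda)\asymp(w',\lambda')$ if $\lambda=y\lambda'$ and $w\in yw'W_{\lambda'}y^{-1}$ for some $y\in W$. This is an equivalence relation. Call $E_u$ *quasi-rational* if, for each equivalence class in $WD\times\Lambda$, there is a root of unity $\eta$ such that $\operatorname{tr}(T_w1_\lambda,E_u)\in\eta\mathbb Z$ throughout the class. Lusztig's condition [VII, 34.20] implies this one.

**Theorem A.** *Let $D$ be any component, clean or not, and let $u,u'\in\mathcal U^D$.*

1. *Every $b_{A,u}$ is a constant.*
2. *$\sum_Ab_{A,u}\overline{b_{A,u'}}=\delta_{u,u'}$.*
3. *If $E_u$ is quasi-rational, then each $b_{A,u}$ lies in $\eta\,|W|^{-1}\mathbb Z$ for some root of unity $\eta$.*

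Theorem 35.23 of [VII] states that $b_{A,u}\in\eta\mathbb Q$ when $D$ is clean and $E_u$ is quasi-rational. It is contained in part 3.

### 2.4. The convolution theorem

Now let $k$, $G$ and $J$ be arbitrary. Let $D,D'$ be components, and put $\Delta=D'D$ and $J'=DJD^{-1}$. For $K$ on $Z_{J,D}$ and $K'$ on $Z_{J',D'}$, restrict $K\boxtimes K'$ to the pairs $((Q,gU_Q),(Q',g'U_{Q'}))$ with $Q'=gQg^{-1}$. The convolution $K*K'$ is the direct image with compact supports under the map sending such a pair to $(Q,g'gU_Q)\in Z_{J,\Delta}$.

**Theorem B** ([VII, 32.6]). *Let $\mathbf s,\mathbf s'$ be words ending in $D,D'$, with $w_{\mathbf s}\lambda=\lambda$ and $w_{\mathbf s'}\lambda'=\lambda'$. Let $K=\bar K_{\mathbf s,\lambda}$ on $Z_{J,D}$ and $K'=\bar K_{\mathbf s',\lambda'}$ on $Z_{J',D'}$. Put*
$$\lambda''=D^{-1}\lambda',\qquad C=C_{\mathbf s,\lambda},\qquad C''=T_D^{-1}C_{\mathbf s',\lambda'}T_D .$$

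*(a) If $K*K'\ne0$, then $\lambda\in W_J\lambda''$.*

*(b) Every simple constituent of every ${}^pH^j(K*K')$ is a parabolic character sheaf attached to $\lambda$.*

*(c) Let $k=\bar{\mathbb F}_p$, with the local systems taken pure of weight $0$. Let $w_J$ be the longest element of $W_J$. Then*
$$[K*K':A]_v=(v^2-1)^{\dim T}\,v^{\dim G-\dim U_P}\,\zeta^A\Big(\sum_{y\in W_J,\ y\lambda''=\lambda}v^{2l(w_Jy)}\,C\,T_y\,C''\,T_{y^{-1}}\Big).$$

## 3. Mixed sheaves with rational coefficients

This section does not involve groups. Fix an isomorphism $\bar{\mathbb Q}_l\cong\mathbb C$. Say that an algebraic number has *weight $0$* if all its conjugates have modulus $1$.

**Lemma 1.** *Let $z>1$ be an integer, let $\xi_1,\dots,\xi_s$ be distinct numbers of weight $0$, and let $r_1,\dots,r_s\in\bar{\mathbb Q}(v)$. For large $m$ put $a_m=\sum_ir_i(z^m)\xi_i^m$.*

*(a) If $(a_m)$ is bounded, then every $r_i$ is regular at $\infty$.*

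*(b) If $a_m$ is an algebraic integer for all large $m$, then every $r_i$ is a Laurent polynomial.*

The method is the classical one of Hadamard and Borel [Bo]. Part (b) is an easy case of the Hadamard quotient theorem [vdP], which we do not use.

*Proof.* Expand the $r_i$ at $\infty$. For large $m$ this gives an absolutely convergent series $a_m=\sum_\nu c_\nu\alpha_\nu^m$. Here $c_\nu\neq0$, and the $\alpha_\nu$ are distinct numbers of the form $\xi_iz^e$ with $e\in\mathbb Z$. Order them so that $|\alpha_1|\ge|\alpha_2|\ge\cdots$. By the Cauchy–Binet formula,
$$d_N(m):=\det(a_{m+i+j})_{0\le i,j<N}=\sum_{|S|=N}\ \prod_{\nu\in S}c_\nu\alpha_\nu^m\prod_{\substack{\nu,\nu'\in S\\ \nu<\nu'}}(\alpha_\nu-\alpha_{\nu'})^2 .$$
Suppose that $|\alpha_N|>|\alpha_\nu|$ for all $\nu>N$. By dominated convergence, the term $S=\{1,\dots,N\}$ gives the asymptotics:
$$d_N(m)\sim c\,(\alpha_1\cdots\alpha_N)^m,\qquad c\ne0.\tag{4}$$

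(a) If some $r_i$ has a pole at $\infty$, let $N\geq 1$ be the number of $\nu$ with $|\alpha_\nu|>1$. By (4), $d_N(m)$ is unbounded. Hence so is $a_m$.

(b) If some $r_i$ is not a Laurent polynomial, there are infinitely many $\alpha_\nu$, and they tend to $0$. Choose $N$ as in (4) with $|\alpha_1\cdots\alpha_N|<1$. Let $L$ be a number field containing the $\xi_i$ and the coefficients of the $r_i$. Formula (4) applies under every embedding of $L$ in $\mathbb C$, and the moduli $|\alpha_\nu|$ do not depend on the embedding. So for large $m$ the norm of $d_N(m)$ from $L$ to $\mathbb Q$ is a nonzero integer, and it tends to $0$. This is a contradiction. ∎

Let $X$ be a variety over $\mathbb F_q$, where $q$ is a square, and put $v_m=q^{m/2}$. Let $\mathcal K(X)$ be the Grothendieck group of mixed complexes on $X$, tensored with $\bar{\mathbb Q}$. Let $v$ act by the twist that multiplies Frobenius by $\sqrt q$.

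Then $\mathcal K(X)$ is a free $\bar{\mathbb Q}[v^{\pm1}]$-module on the simple perverse sheaves of weight $0$ [BBD, 5.3.4]. By the definition of mixedness, it is also generated by the punctually pure sheaves of weight $0$. Put $\mathcal K(X)_{\rm rat}=\mathcal K(X)\otimes_{\bar{\mathbb Q}[v^{\pm1}]}\bar{\mathbb Q}(v)$, and extend $[\,\cdot:A]_v$ to it linearly.

For large $m$, an element $R\in\mathcal K(X)_{\rm rat}$ has a Frobenius trace function $t_mR$ on $X(\mathbb F_{q^m})$, in which $v$ is specialized to $v_m$. By Chebotarev's theorem, a class in $\mathcal K(X)$ vanishes if the classes of all its stalks vanish [La, 1.1.2]. Since distinct geometric progressions are linearly independent, $R$ is determined by the functions $t_mR$ for large $m$.

**Proposition 2.** *Let $R\in\mathcal K(X)_{\rm rat}$. If the values of $t_mR$ are algebraic integers for all large $m$, then $R\in\mathcal K(X)$.*

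*Proof.* Write $R=R_0+\sum_if_iF_i$, where:

- $R_0\in\mathcal K(X)$;
- the $f_i\in\bar{\mathbb Q}(v)$ are linearly independent over $\bar{\mathbb Q}$ modulo Laurent polynomials;
- each $F_i$ is a $\bar{\mathbb Q}$-linear combination of punctually pure sheaves of weight $0$.

Fix $x\in X(\mathbb F_{q^a})$. Let $c_{i,\xi}\in\bar{\mathbb Q}$ be the multiplicity of the Frobenius eigenvalue $\xi$ in the stalk of $F_i$ at $x$. Then
$$t_{am}R(x)=\sum_\xi\Big(p_\xi+\sum_ic_{i,\xi}f_i\Big)(v_a^m)\,\xi^m,$$
where the $\xi$ have weight $0$ and the $p_\xi$ are Laurent polynomials coming from $R_0$. By Lemma 1(b), each $\sum_ic_{i,\xi}f_i$ is a Laurent polynomial. So all the $c_{i,\xi}$ vanish. Since $x$ is arbitrary, every $F_i$ is zero. ∎

For functions on $X(\mathbb F_{q^m})$, put $\langle f,f'\rangle=\sum_xf(x)\overline{f'(x)}$.

**Proposition 3.** *Let $R,R'\in\mathcal K(X)$. Suppose that $t_mR$ and $t_mR'$ have bounded norms and that $\langle t_mR,t_mR'\rangle\to c$. Then $[R:A]_v$ and $[R':A]_v$ lie in $\bar{\mathbb Q}[v^{-1}]$ for every simple perverse sheaf $A$ on $X\otimes\bar{\mathbb F}_q$. Their values at $v=\infty$ satisfy*
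$$\sum_A[R:A]_\infty\,\overline{[R':A]_\infty}=c .$$

*Proof.* After enlarging $\mathbb F_q$, all constituents of $R$ and $R'$ are geometrically simple [BBD, 5.3.9]. For each $A$ that occurs, choose a model $A_0$ of weight $0$ over $\mathbb F_q$. Any other such model is a twist $A_0^\xi$ by a number $\xi$ of weight $0$. So $R=\sum_{A,\xi}r_{A,\xi}A_0^\xi$ with Laurent polynomials $r_{A,\xi}$, and
$$[R:A]_v=\sum_\xi r_{A,\xi},\qquad t_mR=\sum_A\beta_A(m)\,t_mA_0,\qquad\beta_A(m)=\sum_\xi r_{A,\xi}(v_m)\xi^m .$$
Define $\beta'_A(m)$ from $R'$ in the same way.

Deligne's estimates give the standard relation (see [Ka, §1.7])
$$\langle t_mA_0,t_mA_0'\rangle=\delta_{A,A'}+O(v_m^{-1}).$$
Indeed, on a stratum of dimension $d$ we have $t_mA_0=O(v_m^{-d})$. This improves to $O(v_m^{-d-1})$ unless the stratum is open in the support of $A$. So only a common open stratum contributes to the limit, and there one applies [De, 3.3.1] and Schur's lemma.

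Thus the Gram matrix of the $t_mA_0$ tends to the identity. Hence $\beta_A(m)$ and $\beta'_A(m)$ are bounded, and $\sum_A\beta_A(m)\overline{\beta_A'(m)}\to c$. By Lemma 1(a), $r_{A,\xi}\in\bar{\mathbb Q}[v^{-1}]$, and likewise for $R'$.

By the pigeonhole principle, there is a sequence $m\to\infty$ along which $\xi^m\to1$ for each of the finitely many $\xi$. Along it, $\beta_A(m)\to[R:A]_\infty$ and $\beta'_A(m)\to[R':A]_\infty$. ∎

## 4. Trace functions and the Hecke algebra

Let $k=\bar{\mathbb F}_p$. Choose $q_0\equiv1\pmod n$ such that $G$, $B$ and $T$ are defined over $\mathbb F_{q_0}$, $T$ is split, and every $w\in\tilde W$ has a representative $\dot w\in G(\mathbb F_{q_0})$. Normalize $\mathcal L_\lambda$ so that Frobenius acts trivially on its stalk at $1$.

Put $q=q_0^{2n}$, and use boldface for points over $\mathbb F_{q^m}$. The trace function of $\mathcal L_\lambda$ is a character $\theta_\lambda$ of $\mathbf T$. Passing from $q_0$ to $q$ has two effects.

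- The character $\theta_\lambda$ is trivial on $T(\mathbb F_{q_0})$. So the choice of the $\dot w$ is immaterial.
- The isomorphisms $\bar{\mathcal L}|_{X^S}\cong\mathcal L^S$ respect Frobenius. Indeed, over $\mathbb F_{q_0}$ both sides have trivial $n$-th tensor power. For $\bar{\mathcal L}$ this can be checked on the dense stratum, because $X_{\mathbf s}$ is smooth. Since $X^S$ is geometrically connected, the two Frobenius structures over $\mathbb F_{q_0}$ differ by an $n$-th root of unity.

Let $f_{w,\lambda}$ be the function on $\mathbf G$ that is supported on $\mathbf B\dot w\mathbf B$ and has $f_{w,\lambda}(u\dot wtu')=\theta_\lambda(t)$. Identify a function $f$ with $|\mathbf B|^{-1}\sum_gf(g)g\in\mathbb C[\mathbf G]$. Then $e=\sum_\lambda f_{1,\lambda}$ is an idempotent.

Let $H_m\subset\tilde H_m$ be the complex algebras obtained by setting $v=v_m$. By Yokonuma's relations [Yo], the map $T_w1_\lambda\mapsto f_{w,\lambda}$ gives algebra isomorphisms
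$$H_m\cong e\,\mathbb C[\mathbf G^0]\,e,\qquad\tilde H_m\cong e\,\mathbb C[\mathbf G]\,e .$$
The second follows from the first because each $\dot D$ normalizes $\mathbf U$ and $\mathbf T$. We write $f_h$ for the function corresponding to $h$.

Put $\mathrm{av}(f)(g)=|\mathbf B|^{-1}\sum_{p\in\mathbf P}f(p^{-1}gp)$. Define a $\mathbb Z[v^{\pm1}]$-linear map $\mathrm{ch}:H_D\to\mathcal K(Z_{J,D})$ by $\mathrm{ch}(T_w1_\lambda)=[K_{w,\lambda}]$.

**Lemma 4.** *For $h\in H_D$,*
$$t_m(\mathrm{ch}\,h)=\mathrm{av}(f_h),\qquad \zeta^A(h)=v^{\dim U_P-\dim G}\,[\mathrm{ch}\,h:A]_v .$$
*If $w_{\mathbf s}\lambda=\lambda$, the trace function of $M_{\mathbf s,\lambda}$ is $f_{C_{\mathbf s,\lambda}}$.*

*Proof.* For $h=T_w1_\lambda$ with $w\lambda=\lambda$, the first formula is Grothendieck's trace formula. If $w\lambda\ne\lambda$, both sides vanish, the right side by summation over $\mathbf T$.

For $S\subset S_0$, summing the trace function of $\mathcal L^S$ over the fibres of multiplication gives the function of the product $\big(\prod_{j\notin S}T_{s_j}\big)T_D1_\lambda$. The sum of these products over $S\subset S_0$ is $C_{\mathbf s,\lambda}$. This proves the last assertion.

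Comparing trace functions now gives $[\bar K_{\mathbf s,\lambda}]=\mathrm{ch}(C_{\mathbf s,\lambda})$. The complex $\bar K_{\mathbf s,\lambda}$ is a proper direct image of a pure complex of weight $0$. So its $j$-th perverse cohomology sheaf is pure of weight $j$. Hence the linear form $v^{\dim U_P-\dim G}[\mathrm{ch}(\cdot):A]_v$ satisfies (2). ∎

## 5. Proof of Theorem A

Here $P=G^0$. We use a standard form of Schur orthogonality. Let $\Gamma^0$ be a normal subgroup of a finite group $\Gamma$, and let the coset $\gamma\Gamma^0$ generate $\Gamma/\Gamma^0$. Choose one extension to $\Gamma$ of each $\gamma$-stable irreducible character of $\Gamma^0$. The restrictions of these extensions to $\gamma\Gamma^0$ form an orthogonal basis of the conjugation-invariant functions on that coset. Each has square norm $|\Gamma^0|$.

Apply this to $\Gamma=\Lambda^\vee\rtimes\tilde W$, and use Parseval's identity on $\Lambda^\vee$. For $u,u'\in\mathcal U^D$ we get
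$$\sum_{w\in WD,\ \lambda\in\Lambda}\operatorname{tr}(T_w1_\lambda,E_u)\,\overline{\operatorname{tr}(T_w1_\lambda,E_{u'})}=|W|\,\delta_{u,u'} .\tag{5}$$
In particular, the $\chi_u$ are linearly independent on $H_D$. Choose $h_u\in H_D\otimes\bar{\mathbb Q}(v)$ with $\chi_{u'}(h_u)=\delta_{u,u'}$, and put $R_u=\mathrm{ch}(h_u)\in\mathcal K(D)_{\rm rat}$.

### Step 1. The trace functions of $R_u$ are irreducible characters

Let $E_{u,m}$ be the specialization of $E_u(v)$ at $v_m$. For large $m$ we have $H_m=\prod_{u\in\mathcal U}\operatorname{End}(E_{u,m})$, and $E_{u,m}$ is not $D$-stable when $u\notin\mathcal U^D$. This is because both are Zariski open conditions on $v$ that hold at $v=1$.

For $u\in\mathcal U^D$, write $E_{u,m}=e\pi$, where $\pi$ is an irreducible representation of $\mathbf G$. Let $\rho_{u,m}$ be its character. The constituents of $\pi|_{\mathbf G^0}$ are conjugate under powers of $\dot D$, which commutes with $e$. So $e$ kills none of them. Since $e\pi$ is simple over $H_m$, the restriction $\pi|_{\mathbf G^0}$ is irreducible.

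Thus the $\rho_{u,m}$ extend exactly those $D$-stable irreducible characters of $\mathbf G^0$ that are not killed by $e$. For any representation $\pi$ of $\mathbf G$ with character $\rho$, and any $h\in H_D$,
$$\frac1{|\mathbf G^0|}\sum_{g\in\mathbf D}\mathrm{av}(f_h)(g)\rho(g)=\frac1{|\mathbf B|}\sum_{g\in\mathbf D}f_h(g)\rho(g)=\operatorname{tr}(h,e\pi).$$
By Lemma 4 and Schur orthogonality,
$$t_m(\mathrm{ch}\,h)=\sum_{u\in\mathcal U^D}\chi_u(h)(v_m)\,\overline{\rho_{u,m}}\quad\text{on }\mathbf D .$$
So $t_mR_u=\overline{\rho_{u,m}}|_{\mathbf D}$ for large $m$, and $\mathrm{ch}\,h=\sum_u\chi_u(h)R_u$. This proves (3), with
$$b_{A,u}=[v^{-\dim G}R_u:A]_v .$$

### Step 2. Each $b_{A,u}$ is a polynomial in $v^{-1}$

Character values are algebraic integers. So $R_u\in\mathcal K(D)$ by Proposition 2. Moreover,
$$\big\langle t_m(v^{-\dim G}R_u),\,t_m(v^{-\dim G}R_{u'})\big\rangle=q^{-m\dim G}\,|\mathbf G^0|\,\delta_{u,u'}\longrightarrow\delta_{u,u'} .$$
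Proposition 3 therefore gives
$$b_{A,u}\in\bar{\mathbb Q}[v^{-1}],\qquad\sum_Ab_{A,u}(\infty)\,\overline{b_{A,u'}(\infty)}=\delta_{u,u'} .\tag{6}$$

### Step 3. Symmetry under $v\mapsto v^{-1}$

Let $h=v^{-r}C_{\mathbf s,\lambda}$, where $\mathbf s=(s_1,\dots,s_r;D)$. These elements span $H_D$.

The variety $G^0\times^BX_{\mathbf s}$ has dimension $d=\dim G+r$ and is projective over $D$. The relative hard Lefschetz theorem [BBD, 5.4.10] gives ${}^pH^{d-j}\bar K_{\mathbf s,\lambda}\cong{}^pH^{d+j}\bar K_{\mathbf s,\lambda}$ over $k$. By (2), $\zeta^A(h)$ is invariant under $v\mapsto v^{-1}$.

The same holds for $\chi_u(h)$. To see this, let $\iota$ be the Kazhdan–Lusztig ring involution of $\tilde H$:
$$v\mapsto v^{-1},\qquad T_w\mapsto T_{w^{-1}}^{-1},\qquad1_\lambda\mapsto1_\lambda .$$
Since $T_s^{-1}+\epsilon_s=v^{-2}(T_s+\epsilon_s)$, it fixes $h$. It is the identity at $v=1$.

Compose the matrix representation $E_u(v)$ with $\iota$, and then substitute $v^{-1}$ for $v$ in the matrix entries. The result is a second deformation of $E_u$. Since $\tilde H^1$ is split semisimple, $\tilde H$ becomes a product of matrix algebras over $\bar{\mathbb Q}[[v-1]]$. Over that ring any two deformations of $E_u$ are isomorphic, so they have the same character. Hence $\chi_u(h)(v^{-1})=\chi_u(h)(v)$.

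By the uniqueness of the expansion (3), $b_{A,u}(v^{-1})=b_{A,u}(v)$. Together with (6), this proves parts 1 and 2.

### Step 4. The value of the constant

Setting $v=1$ in (3) and using (5), we obtain
$$b_{A,u}=\frac1{|W|}\sum_{w\in WD,\ \lambda\in\Lambda}\zeta^A(T_w1_\lambda)\big|_{v=1}\ \overline{\operatorname{tr}(T_w1_\lambda,E_u)} .$$
The numbers $\zeta^A(T_w1_\lambda)|_{v=1}$ are integers. So part 3 follows if the pairs $(w,\lambda)$ with $\zeta^A(T_w1_\lambda)\ne0$ lie in a single $\asymp$-class. By (1), it suffices to prove the following.

**Claim.** *Let $C=C_{\mathbf s,\lambda}$ and $C'=C_{\mathbf s',\lambda'}$ lie in $H_D$, and put $w=w_{\mathbf s}$, $w'=w_{\mathbf s'}$. If $\zeta^A(C)\neq0$ and $\zeta^A(C')\ne0$, then $(w,\lambda)\asymp(w',\lambda')$.*

The hypothesis forces $w\lambda=\lambda$ and $w'\lambda'=\lambda'$. Consider the finite sum
$$\Sigma=\sum_{A'}\zeta^{A'}(C)\,\zeta^{A'}(C').$$
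By (2), each term is a Laurent polynomial in $-v$ with nonnegative coefficients. So $\Sigma\ne0$. Fix a large $m$ with $\Sigma(v_m)\neq0$.

Let $*$ be the antilinear involution of $\mathbb C[\mathbf G]$ with $g^*=g^{-1}$. It sends $T_z1_\mu$ to $1_\mu T_{z^{-1}}$, and it conjugates traces. Since $\zeta^{A'}(C')(v_m)$ is real, (3) and part 2 give
$$\Sigma(v_m)=\sum_{u\in\mathcal U^D}\operatorname{tr}(C,E_{u,m})\operatorname{tr}(C'^*,E_{u,m})=\operatorname{tr}\big(x\mapsto CxC'^*,\ H_m\big).$$
The last equality holds because the operator moves the factors $\operatorname{End}(E_{u,m})$ as $D$ does. On a stable factor, its trace is the product of the two traces.

So the operator has a nonzero diagonal entry at some basis vector $T_y1_\mu$. This forces $\mu=\lambda'$ and $y\lambda'=\lambda$. By (1), the image of this vector lies in $H(wyw'^{-1},\lambda')$. Hence $y\in wyw'^{-1}W_{\lambda'}$. Since $w'$ normalizes $W_{\lambda'}$, this says $w\in yw'W_{\lambda'}y^{-1}$. The claim, and with it Theorem A, is proved. ∎

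## 6. Proof of Theorem B

Put $D''=D^{-1}D'D$, and let $\mathbf s''$ be the word obtained by conjugating $\mathbf s'$ by $D^{-1}$. Then $C''=C_{\mathbf s'',\lambda''}$. Put $M=M_{\mathbf s,\lambda}$ and $M''=M_{\mathbf s'',\lambda''}$. Conjugation by $\dot D^{-1}$ turns $K'$ into the $P$-equivariant complex $N=\mathrm{Av}(M'')$ on $D''/U_P$.

In the definition of convolution, set $Q=P$ and $z=g^{-1}g'g$. The convolution map becomes
$$\mu:D\times^{U_P}(D''/U_P)\to\Delta/U_P,\qquad(g,z)\mapsto gz .$$
Thus $K*K'=K\circ N$, where $F\circ N=\mu_!(F\,\tilde\boxtimes\,N)$ for a complex $F$ on $D/U_P$. Since $N$ is $P$-equivariant, base change and the projection formula give
$$K*K'=\mathrm{Av}(M)\circ N\cong\mathrm{Av}(M\circ N).\tag{7}$$
Indeed, both sides are the direct image with compact supports of $M\,\tilde\boxtimes\,N$ from $P\times^B\big(D\times^{U_P}(D''/U_P)\big)$.

Inflate $\mathcal L_\lambda$ to $B$. Say that a complex $F$ has *type $\lambda$* if its pullback under left multiplication by $B$ is isomorphic to $\mathcal L_\lambda\boxtimes F$. The local system $\mathcal L^\emptyset$ has type $w_{\mathbf s}\lambda=\lambda$. Hence so do $\bar{\mathcal L}$, $M$ and $M\circ N$. Likewise $M''$ has type $\lambda''$. Since $M$ is equivariant under conjugation by $B$, it also transforms by $\mathcal L_\lambda$ under right multiplication.

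**Proof of (a).** The stalk of $M\circ N$ at $x$ is the compactly supported cohomology of $D/U_P\times P/B$ with coefficients
$$(g,p)\mapsto M(g)\otimes M''(p^{-1}g^{-1}xp).$$
Fix $p=u\dot y$ with $u\in U$ and $y\in W_J$. Let $T$ act freely on $D/U_P$ by $g\mapsto g\,utu^{-1}$. On each orbit, the coefficients are $\mathcal L_\lambda\otimes\mathcal L_{y\lambda''}^{-1}$ tensored with a constant complex.

A nontrivial Kummer local system on a torus has no compactly supported cohomology. So $M\circ N=0$ unless $y\lambda''=\lambda$ for some $y\in W_J$. Now apply (7).

**Proof of (b).** The complex $F=M\circ N$ has type $\lambda$ and is equivariant under conjugation by $B$. For $w\in W\Delta$, consider
$$\phi:B\times B\to BwB/U_P,\qquad(b_1,b_2)\mapsto b_1\dot wb_2=(b_1b_2)(b_2^{-1}\dot wb_2).$$
The two equivariance properties show that $\phi^*\mathcal H^iF$ is a direct sum of copies of $\mathcal L_\lambda\boxtimes\mathcal L_\lambda$. The map $\phi$ is constant on the torus $\{(\dot wt\dot w^{-1},t^{-1})\}$. So this sum is zero unless $w\lambda=\lambda$.

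If $w\lambda=\lambda$, then $\mathcal L_\lambda\boxtimes\mathcal L_\lambda\cong\phi^*M_{w,\lambda}$. The map $\phi$ is smooth and surjective with connected fibres. So on $BwB/U_P$ the sheaf $\mathcal H^iF$ is a direct sum of copies of $M_{w,\lambda}$. This holds equivariantly because $B$ is connected.

Therefore $F$ is an iterated extension of shifts of the $M_{w,\lambda}$. By (7), $K*K'$ is an iterated extension of shifts of the $K_{w,\lambda}$, which proves (b).

**Proof of (c).** We may enlarge the finite ground field and work as in §4. By Lemma 4, the trace function of $M\circ N$, viewed in $\mathbb C[\mathbf G]$, is
$$|\mathbf B/\mathbf U_P|\ C\sum_{p\in\mathbf P/\mathbf B}p\,C''p^{-1}.$$
The sum commutes with $\mathbf B$, hence with $1_\lambda$, and $C=C1_\lambda$. So we may replace each summand by
$$(1_\lambda\,p\,1_{\lambda''})\;C''\;(1_{\lambda''}\,p^{-1}1_\lambda).$$

For $y\in W_J$ there are $q^{ml(y)}$ cosets with a representative $p=u\dot y$, $u\in\mathbf U$. For these, the outer factors vanish unless $y\lambda''=\lambda$. In that case they equal $q^{-ml(y)}T_y1_{\lambda''}$ and $q^{-ml(y)}1_{\lambda''}T_{y^{-1}}$.

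We have $|\mathbf B/\mathbf U_P|=(q^m-1)^{\dim T}q^{ml(w_J)}$ and $l(w_J)-l(y)=l(w_Jy)$. So for every $m$ the trace function of $M\circ N$ is $f_h$, where
$$h=(v^2-1)^{\dim T}\sum_{y\in W_J,\ y\lambda''=\lambda}v^{2l(w_Jy)}\,C\,T_y\,C''\,T_{y^{-1}} .$$
By (7) and Lemma 4, $K*K'$ and $\mathrm{ch}\,h$ have the same trace functions. So their classes in $\mathcal K(Z_{J,\Delta})$ are equal. Applying $[\,\cdot:A]_v$ and Lemma 4 gives (c). ∎
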